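\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Rational B\"acklund transformations and divisor multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all real rational canonical transformations that preserve the Hamiltonian of the H\'enon-Heiles system separable in parabolic coordinates, of the Garnier system or of the Neumann system, with any number $n\geq2$ of degrees of freedom. Up to reflections, there is exactly one transformation of each odd integer valence and none of any other valence. We give them explicitly in Cartesian variables. We also classify the transformations that depend rationally on free points of the separation curve. For the Lagrange top we classify the real rational canonical transformations of $T^*SO(3)$ that preserve the three integrals of motion.
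\end{abstract}

\section{Introduction}

When the Hamilton-Jacobi equation separates in parabolic, elliptic or spheroconical coordinates, the $n$ pairs of separated variables give $n$ points of one hyperelliptic curve $X$. The integrals of motion fix the curve, and the state of the system is a divisor $D$ on it. Any operation on divisors therefore yields a change of variables that leaves the integrals unchanged.

A map $\Phi$ of the phase space is canonical of valence $c\neq0$ if $\Phi^*\omega=c\,\omega$, where $\omega=\sum dp_i\wedge dq_i$ and $c$ is constant. As in \cite{ts}, such a map is called an auto B\"acklund transformation if it preserves the Hamiltonian.

Adding to $D$ a point with constant abscissa gives the familiar transformations of valence one \cite{hkr,kpr,kv}. Tsiganov \cite{ts} found by direct calculation that doubling has valence two for the H\'enon-Heiles system on the plane, and that doubling and tripling have valences two and three for the nutation of the Lagrange top. He later obtained the same two valences for the Euler top and the Duffing oscillator \cite{ts-e,ts-d}, and used general multiples of points on an elliptic curve to study superintegrable systems \cite{ts-s}.

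It is not surprising that multiplication by $\ell$ has valence $\ell$, since it multiplies the angles by $\ell$ and fixes the actions. Fibrewise multiplication is also a standard tool for Lagrangian fibrations, see e.g.\ \cite{gong}. This leaves two questions. Which operations on divisors are single-valued and real in the original variables? Are there transformations that do not come from addition and multiplication? We answer them as follows.
\begin{itemize}
\item For the H\'enon-Heiles, Garnier and Neumann systems, a real rational canonical transformation that preserves the energy alone is, up to reflections, the multiplication of $D$ by an odd integer. Every odd integer occurs. This is our main result, Proposition \ref{p-main}. In particular, doubling is not real in Cartesian variables.
\item If complex coefficients and free points of the curve are allowed, then multiplications and additions exhaust the transformations that preserve all the integrals (Propositions \ref{p-kpoint} and \ref{p-complex}).
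\item For the Lagrange top, the odd multiplications extend from the nutation to all three Euler angles. Up to momentum-dependent rotations, they are the only real rational canonical transformations that preserve the three integrals (Proposition \ref{p-top}).
\end{itemize}

The idea of combining the Torelli theorem with a description of the rational sections is borrowed from the study of birational maps of universal Jacobians, see \cite{ckv} and the references there. Our maps need not be invertible, our curves form special $n$-parameter families, and the level sets are coverings of Jacobians. We therefore have to control isogenies and lifts as well.

\section{Divisor arithmetic on families of hyperelliptic curves}

Consider a smooth curve of genus $n\geq1$,
\[
X:\quad y^2=f(x),\qquad f(x)=\kappa x^{2n+1}+\dots,
\]
with point at infinity $P_\infty$, involution $\iota(x,y)=(x,-y)$ and Jacobian $J$. We write equality for linear equivalence of divisors.

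\begin{defi}
Let $D=P_1+\dots+P_n-nP_\infty$, $P_j=(x_j,y_j)$, represent the generic point of $J$. Its Jacobi-Mumford coordinates \cite{mum} are $U(x)=\prod(x-x_j)$ and the polynomial $V(x)$ of degree less than $n$ with $V(x_j)=y_j$.
\end{defi}

We use two classical facts, valid over any field of characteristic zero.
\begin{itemize}
\item[(A)] A rational map from a smooth variety to an abelian variety is regular. On a product of complete varieties with rational base points, it is a constant plus a sum of maps of the factors, each vanishing at the base point. Such a summand is a homomorphism if the factor is an abelian variety. It factors through a homomorphism of the Jacobian if the factor is a curve \cite{milne}.
\item[(T)] Every isomorphism between the principally polarized Jacobians of two hyperelliptic curves of genus $n\geq2$ is induced by a unique isomorphism of the curves, defined over the same field \cite{serre}.
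\end{itemize}

\subsection{Multiplication and angle variables}

We first describe $\tilde D=[\ell]D$ for generic $D$ and $\ell\geq1$ by Abel's interpolation method, compare \cite{cantor}. Put $N=(\ell+1)n$. Up to a factor, there is a unique function
\[
g=R(x)-yS(x),\qquad 2\deg R\leq N,\quad 2\deg S+2n+1\leq N,
\]
that vanishes to order $\ell$ at every $P_j$. Its divisor is $\ell\sum P_j+\sum\iota\tilde P_j-NP_\infty$. We take $R$ monic if $N$ is even, and $S$ monic if $N$ is odd. The coefficients of $R$ and $S$ are found from the linear system
\begin{equation}\label{lin}
R\equiv S\,Y_\ell \pmod{U^\ell},\qquad
Y_\ell=V\sum_{j=0}^{\ell-1}\binom{1/2}{j}\Bigl(\frac{f-V^2}{V^2}\Bigr)^j \bmod U^\ell,
\end{equation}
because $Y_\ell$ agrees with $y$ to order $\ell$ at each $P_j$. Comparing zeros and leading terms gives
\begin{equation}\label{norm}
R^2-fS^2=\gamma\,U^\ell\,\tilde U,\qquad
\gamma=\begin{cases}1,&N\text{ even},\\-\kappa,&N\text{ odd}.\end{cases}
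\end{equation}
For $\ell=1$ we have $\tilde V=V$, and for $\ell\geq2$
\begin{equation}\label{vt}
\tilde V=-R/S \bmod \tilde U .
\end{equation}
Here $S$ is prime to $\tilde U$. Otherwise $g$ would vanish at some $\tilde P_i$, which would then be one of the $P_j$. The $P_j$ are conjugate over the field of definition of $D$, so we would get $[\ell]D=D$, which is false for generic $D$.

Now let $f$ depend on parameters $\alpha_j$, and let $a(x)$ be a fixed polynomial that does not vanish at some root of $f$. Put
\[
\vartheta=\frac{y\,dx}{a(x)},\qquad \eta_j=\frac{\partial\vartheta}{\partial\alpha_j},\qquad z_j(P)=\int_{P_\infty}^P\eta_j .
\]
We assume that the $\eta_j$ are regular at $P_\infty$, and we use the same path for all $j$. The next statement is Liouville's construction of angle variables.

\begin{prop}\label{p-angle}
On the total space of the family, $d\vartheta=\sum d\alpha_j\wedge dz_j(P)$. If $(\Pi_j)$ is a period vector of the forms $\eta_j$, then $\sum d\alpha_j\wedge d\Pi_j=0$.
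\end{prop}

\begin{proof}
A cycle can be moved off $P_\infty$, and then $(\Pi_j)$ is the gradient of $\oint\vartheta$. This proves the second claim. Let $B$ be a finite branch point with $a(B)\neq0$. Since $y(B)=0$,
\[
d\int_B^P\vartheta=\vartheta+\sum_j\Bigl(\int_B^P\eta_j\Bigr)d\alpha_j .
\]
Apply $d$ once more, and note that $\int_B^P\eta_j$ differs from $z_j(P)$ by half a period.
\end{proof}

\subsection{Arithmetic on the generic curve}

Fix $n\geq2$, an integer $m\in\{n-1,n,n+1\}$ and real numbers $e_1<\dots<e_m$. Let $F$ be any real polynomial of degree $d=2n+1-m$, with leading coefficient $\kappa$. From now on, except in Section 3.1,
\begin{equation}\label{curve}
f=aG,\qquad a(x)=\prod_{i=1}^m(x-e_i),\qquad G(x)=F(x)+\alpha_1x^{n-1}+\dots+\alpha_n .
\end{equation}
We regard $X$ as a curve over $K=\mathbb C(\alpha_1,\dots,\alpha_n)$. The forms $\eta_j=x^{n-j}dx/2y$ are a basis of its holomorphic differentials. The polynomial $G$ is irreducible over $K$, because it is monic of degree one in $\alpha_n$. For $I\subset\{1,\dots,m\}$ define the 2-torsion divisor
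\[
T_I=\sum_{i\in I}\bigl((e_i,0)-P_\infty\bigr).
\]
The following is an elementary statement of Franchetta type, compare \cite{woolf}.

\begin{prop}\label{p-mw}
The divisors $T_I$ are the only points of $J$ defined over $K$.
\end{prop}

\begin{proof}
Since $P_\infty$ is rational, every such point is represented by a divisor defined over $K$. Where $a\neq0$, the equation $y^2=aG$ can be solved for $\alpha_n$. Hence $K[x,y,1/a]/(y^2-f)$ is a localization of the polynomial ring $\mathbb C[x,y,\alpha_1,\dots,\alpha_{n-1}]$, and it is factorial. So every divisor over $K$ is equivalent to one supported at $P_\infty$ and the points $(e_i,0)$.
\end{proof}

\begin{prop}\label{p-isog}
\begin{enumerate}
\item $\mathrm{End}_KJ=\mathbb Z$. In particular, $J$ is simple over $K$.
\item Let $\tilde X: y^2=a\tilde G$ be a smooth curve, where $\tilde G\in K[x]$ has degree $d$. Every $K$-isogeny from $J$ to the Jacobian $\tilde J$ of $\tilde X$ is a rational multiple of the map induced by a $K$-isomorphism $X\to\tilde X$.
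\end{enumerate}
\end{prop}

\begin{proof}
We use the monodromy action on $\Lambda=H_1(X,\mathbb Z)$, described by braids as in \cite{acampo}. Passing to a Zariski open set of parameters does not change the monodromy group. Homomorphisms defined over $K$ commute with the monodromy.

\emph{Vanishing cycles.} Fix general $\alpha_1,\dots,\alpha_{n-1}$ and put $h=G-\alpha_n$. The $d-1$ critical points of $h$ are simple and differ from the $e_i$. The values of $h$ at the critical points and at the $e_i$ are $d-1+m=2n$ distinct numbers. Indeed, their derivatives with respect to $\alpha_{n-1}$ are these $2n$ distinct points themselves.

Join a base value of $-\alpha_n$ to the $2n$ values by paths that meet only at the base value, and lift the paths by $h$. A critical value gives an arc between two roots of $G$, which we call inner. The value $h(e_i)$ gives an arc from a root of $G$ to $e_i$, which we call outer. The monodromy of $h$ is transitive, so the inner arcs form a tree on the roots of $G$. All the arcs together form a tree on the roots of $f$.

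The preimage of this tree is a deformation retract of $X\setminus P_\infty$. Hence the cycles lying over the arcs form a basis of $\Lambda$. Two of them have intersection number $\pm1$ if the arcs are adjacent, and $0$ otherwise. A loop around one of the $2n$ values acts by a half twist along an inner arc or by a full twist along an outer arc. With a suitable sign of the intersection form, the monodromy therefore contains
\begin{equation}\label{pl}
v\mapsto v+\langle v,\delta\rangle\delta\quad(\delta\text{ inner}),\qquad
v\mapsto v+2\langle v,\varepsilon\rangle\varepsilon\quad(\varepsilon\text{ outer}).
\end{equation}

\emph{Part 1.} An operator on $\Lambda\otimes\mathbb Q$ that commutes with (\ref{pl}) has every basic cycle as an eigenvector, and adjacent cycles have the same eigenvalue. So the operator is a scalar. Simplicity follows from the Poincar\'e reducibility theorem.

\emph{Part 2.} The isogeny identifies $H_1(\tilde X,\mathbb Z)$ with an invariant lattice $\tilde\Lambda\subset\Lambda\otimes\mathbb Q$. As the commutant consists of scalars, the unimodular intersection form of $\tilde\Lambda$ equals $s\langle\,,\rangle$ with $s\in\mathbb Q$. The Riemann bilinear relations give $s>0$.

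By (\ref{pl}), the set $\{r\in\mathbb Q: r\delta\in\tilde\Lambda\}$ is the same for adjacent inner cycles, and hence for all inner cycles. We rescale the isogeny by a rational number so that all inner cycles are primitive vectors of $\tilde\Lambda$. Then (\ref{pl}) and unimodularity give
\[
2\varepsilon\in\tilde\Lambda,\qquad \langle\tilde\Lambda,\delta\rangle\subset\mathbb Z,\qquad s\langle\tilde\Lambda,\delta\rangle=\mathbb Z
\]
for all outer $\varepsilon$ and inner $\delta$. If $d\geq3$, there are two adjacent inner cycles, so $s=1$. If $d=2$, then $m=3$, and $\langle2\varepsilon,\delta\rangle=\pm2$ shows that $s=1$ or $s=1/2$.

Suppose that $s=1/2$. Then $\langle\,,\rangle$ takes only even values on $\tilde\Lambda$. The three outer maps in (\ref{pl}) are the transvections $v\mapsto v+s\langle v,2\varepsilon_i\rangle2\varepsilon_i$ along the primitive vectors $2\varepsilon_i$. The monodromy acts on $\tilde\Lambda/2\tilde\Lambda=\tilde J[2]$ through permutations of the two roots of $\tilde G$. So these three nontrivial transvections coincide modulo 2, which means that $\varepsilon_i-\varepsilon_j\in\tilde\Lambda$. However,
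\[
\langle\varepsilon_1-\varepsilon_2,\varepsilon_1-\varepsilon_3\rangle\equiv\sum_{i<j}\langle\varepsilon_i,\varepsilon_j\rangle\equiv1\pmod 2,
\]
since three arcs attached to two roots form either one or three adjacent pairs. This contradiction shows that $s=1$ in all cases.

Suppose now that an outer cycle $\varepsilon$ is not in $\tilde\Lambda$. Pairing with an adjacent inner cycle shows that $\tilde\Lambda\cap\mathbb Q\varepsilon\subset\mathbb Z\varepsilon$, so $\tilde\Lambda\cap\mathbb Q\varepsilon=2\mathbb Z\varepsilon$. Then (\ref{pl}) gives $\langle\tilde\Lambda,\varepsilon\rangle\subset\mathbb Z$. By unimodularity $\varepsilon\in\tilde\Lambda$, a contradiction.

Thus $\Lambda\subset\tilde\Lambda$. Both lattices are unimodular for the same form, so they are equal. The rescaled isogeny is therefore an isomorphism of principally polarized Jacobians, and (T) applies.
\end{proof}

\section{Classification of auto B\"acklund transformations}

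\subsection{Lagrange top}

In the conventions of \cite{ts} the Hamiltonian is
\[
H=p_\theta^2+\frac{p_\phi^2+2\cos\theta\,p_\phi p_\psi+p_\psi^2}{\sin^2\theta}+\cos\theta .
\]
Put $u=\cos\theta$, $v=\sin\theta\,p_\theta$ and
\[
k_\pm=p_\psi\pm p_\phi,\qquad \chi_\pm=\frac{\psi\pm\phi}{2},\qquad w_\pm=\sqrt{1\mp u}\;e^{i\chi_\pm}.
\]
The $w_\pm$ are Cayley-Klein parameters, normalized by $|w_+|^2+|w_-|^2=2$. Rational functions on $T^*SO(3)$ are the rational functions of $\mathrm{Re}\,w_\pm$, $\mathrm{Im}\,w_\pm$, $v$, $k_\pm$ that are even in $w$. On the level $H=E$, the point $P=(u,v)$ lies on the cubic
\[
X:\quad y^2=f(x)=(E-x)(1-x^2)-\tfrac12k_+^2(1+x)-\tfrac12k_-^2(1-x).
\]
Since $f(\pm1)=-k_\pm^2$, this curve contains the points $O_\pm=(\pm1,\mp ik_\pm)$.

The coordinates of $[\ell]P$ depend on $k_\pm$, so a canonical map of the whole phase space must also move the angles $\chi_\pm$. For odd $\ell\geq1$, take $g=R-yS$ from (\ref{lin}) with $U=x-u$ and $V=v$. Define $\Phi_\ell$ by
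\begin{equation}\label{top}
(\tilde u,\tilde v)=[\ell](u,v),\qquad \tilde k_\pm=k_\pm,\qquad
\tilde w_\pm=\frac{g(O_\pm)}{\bar w_\pm^{\,\ell}}=\frac{R(\pm1)\pm ik_\pm S(\pm1)}{\bar w_\pm^{\,\ell}} .
\end{equation}
For example, at $\ell=3$ let $\mathcal P$ be the quadratic Taylor polynomial of $y$ at $P$:
\[
\mathcal P(x)=v+\frac{f'(u)}{2v}(x-u)+b(x-u)^2,\qquad b=\frac{f''(u)}{4v}-\frac{f'(u)^2}{8v^3}.
\]
Then $\tilde w_\pm=\bigl(\mathcal P(\pm1)\pm ik_\pm\bigr)/(b\,\bar w_\pm^3)$.

We define $\Phi_{-\ell}$ as $\Phi_\ell$ followed by the involution $(w_\pm,v,k_\pm)\mapsto(\bar w_\pm,-v,k_\pm)$. This involution preserves $H$ and has valence $-1$.

\begin{prop}\label{p-top}
For every odd $\ell$, the map $\Phi_\ell$ is a real rational canonical transformation of $T^*SO(3)$ of valence $\ell$ that preserves $H$, $p_\psi$ and $p_\phi$. Every real rational canonical transformation that preserves these three functions is one of the $\Phi_\ell$ followed by a rotation
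\[
\psi\mapsto\psi+\partial W/\partial p_\psi,\qquad \phi\mapsto\phi+\partial W/\partial p_\phi .
\]
Here $W(p_\psi,p_\phi)$ is a locally defined function, and the two angles of rotation have rational sines and cosines.
\end{prop}

\begin{proof}
Let $\ell>0$ be odd. At $x=\pm1$, identity (\ref{norm}) reads $|g(O_\pm)|^2=(1\mp u)^\ell(1\mp\tilde u)$. Thus $|\tilde w_\pm|^2=1\mp\tilde u$, and equations (\ref{top}) are consistent. They are rational, and $\tilde w$ is odd in $w$. So they define a real rational map of $T^*SO(3)$ that preserves the three integrals.

The Liouville form is $v\,du/(u^2-1)+k_+d\chi_++k_-d\chi_-$. We apply Proposition \ref{p-angle} with $a=x^2-1$ and parameters $E,k_\pm$. Then
\[
\eta_E=-\frac{dx}{2y},\qquad \eta_\pm=\frac{k_\pm\,dx}{2y(1\mp x)},
\]
\[
\omega=dE\wedge dz_E(P)+\sum_\pm dk_\pm\wedge d\bigl(\chi_\pm+z_\pm(P)\bigr).
\]
The form $\eta_\pm$ has only two poles. They are simple, with residue $1/2i$ at $O_\pm$ and $-1/2i$ at $\iota O_\pm$. Abel's theorem for the function $g$ gives, modulo a period vector,
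\[
\ell z_E(P)-z_E(\tilde P)=0,\qquad
\ell z_\pm(P)-z_\pm(\tilde P)=\frac1{2i}\log\frac{g(O_\pm)}{g(\iota O_\pm)} .
\]
Up to a constant, the last expression is $\arg g(O_\pm)=\tilde\chi_\pm-\ell\chi_\pm$. So all three angle variables are multiplied by $\ell$, modulo periods and constants. Hence $\Phi_\ell^*\omega=\ell\omega$.

Conversely, let $\Phi$ be a real rational transformation of valence $c$ that preserves the integrals. The functions $\tilde u,\tilde v$ commute with $k_\pm$, so they are rational in $u,v,k_\pm$. They define a nonconstant map $X\to X$ over $K_0=\mathbb R(E,k_+,k_-)$. This map multiplies $dx/y$ by $c$, since $\{u,H\}=-2v$ and $\{\tilde u,H\}=-2c\tilde v$. A real number that maps the period lattice into itself is an integer. Hence $c=\ell\in\mathbb Z$ and $\tilde P=[\ell]P+P_0$ with $P_0\in X(K_0)$.

Where $x^2\neq1$, the equation of $X$ can be solved for $E$. As in Proposition \ref{p-mw}, $P_0-P_\infty$ is then equivalent to a $K_0$-divisor supported over $x=\pm1,\infty$. The points $O_\pm$ and $\iota O_\pm$ are conjugate over $K_0$, and $O_\pm+\iota O_\pm=2P_\infty$. Therefore $P_0=P_\infty$.

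If $\ell$ is even, then (\ref{norm}) for $|\ell|$ at $x=1$ gives
\[
R(1)^2+k_+^2S(1)^2=-(1-u)^{|\ell|}(1-\tilde u).
\]
So $\tilde u\geq1$, which is impossible for a nonconstant $\cos\tilde\theta$. Hence $\ell$ is odd, and $\Phi$ differs from $\Phi_\ell$ only by shifts $\Delta\psi$, $\Delta\phi$ of two angles. The two maps have the same valence, so the form $\Delta\psi\,dp_\psi+\Delta\phi\,dp_\phi$ is closed. Locally it equals $dW$, where $W$ depends only on $p_\psi$ and $p_\phi$. The sines and cosines of the shifts are rational because both maps are.
\end{proof}

\subsection{H\'enon-Heiles, Garnier and Neumann systems}

We return to the curves (\ref{curve}). The coordinates $u_1,\dots,u_n$ are the roots of a monic polynomial $U$. They are parabolic coordinates in $\mathbb R^n$ for $m=n-1$, elliptic coordinates in $\mathbb R^n$ for $m=n$, and spheroconical coordinates on $S^n$ for $m=n+1$:
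\begin{equation}\label{uv}
\begin{array}{lll}
m=n-1:&\displaystyle \frac Ua=x-2q_n-\sum_{i=1}^m\frac{q_i^2}{x-e_i},\quad&\displaystyle \frac{2V}a=p_n+\sum_{i=1}^m\frac{q_ip_i}{x-e_i};\\[4mm]
m=n:&\displaystyle \frac Ua=1-\sum_{i=1}^m\frac{q_i^2}{x-e_i},&\displaystyle \frac{2V}a=\sum_{i=1}^m\frac{q_ip_i}{x-e_i};\\[4mm]
m=n+1:&\displaystyle \frac Ua=\sum_{i=1}^m\frac{q_i^2}{x-e_i},&\displaystyle \frac{2V}a=\sum_{i=1}^m\frac{q_ip_i}{x-e_i}.
\end{array}
\end{equation}
The phase space $M$ is $T^*\mathbb R^n$ in the first two cases. In the third it is $T^*S^n$, given by $|q|=1$ and $(q,p)=0$.

For $i\leq m$ we have $U(e_i)=c_iq_i^2$, where $c_i=-a'(e_i)$ in the first two cases and $c_i=a'(e_i)$ in the third. Hence $\partial q_i/\partial u_j=q_i/(2(u_j-e_i))$, and the momentum conjugate to $u_j$ is $V(u_j)/a(u_j)$. The map $(q,p)\mapsto(U,V)$ is birationally the quotient by the group of order $2^m$ generated by the maps $(q_i,p_i)\mapsto(-q_i,-p_i)$, $i\leq m$. We call all elements of this group reflections.

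The separation relations $V(u_j)^2=f(u_j)$ determine the integrals $H_j=\alpha_j$. By interpolation, $H_1$ is the sum of the residues of $(V^2/a-F)/U$ at the roots of $U$. For $F=\kappa x^3a$, $F=\kappa xa$ and $F=\kappa x^n$, respectively, this gives
\[
\begin{array}{ll}
\text{H\'enon-Heiles:}& H_1=\frac14|p|^2-\kappa\bigl(8q_n^3+\sum_{i<n}(4q_n+e_i)q_i^2\bigr),\\[2mm]
\text{Garnier:}& H_1=\frac14|p|^2-\kappa\bigl(|q|^4+\sum e_iq_i^2\bigr),\\[2mm]
\text{Neumann:}& H_1=-\frac14|p|^2+\kappa\sum e_i(q_i^2-1).
\end{array}
\]
Everything below holds for any real $F$ of degree $d$. The system studied in \cite{ts} is the first one, with $n=2$ and $e_1=0$.

The pair $(U,V)$ is the generic point $D$ of $J$. Proposition \ref{p-angle} gives
\begin{equation}\label{omega}
\omega=\sum_{j=1}^n dH_j\wedge dz_j,\qquad z_j=z_j(P_1)+\dots+z_j(P_n).
\end{equation}

To return from $\tilde D=[\ell]D$ to Cartesian variables we need the square roots of $\tilde U(e_i)$. They can be extracted because (\ref{norm}) at $x=e_i$ becomes $R(e_i)^2=\gamma U(e_i)^\ell\tilde U(e_i)$. The same observation underlies 2-descent on Jacobians \cite{sch}. For $\ell\geq1$ we define $\Phi_\ell$ by
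\begin{equation}\label{main}
\tilde q_i=\frac{R(e_i)}{\sqrt{\gamma c_i^{\ell+1}}\;q_i^\ell},\qquad
\tilde p_i=\frac{2\tilde V(e_i)}{a'(e_i)\,\tilde q_i},\qquad i=1,\dots,m,
\end{equation}
with any fixed choice of the constant square roots. In the H\'enon-Heiles case, $x-2\tilde q_n$ and $\tilde p_n$ are the polynomial parts of $\tilde U/a$ and $2\tilde V/a$. We define $\Phi_{-\ell}$ as $\Phi_\ell$ followed by $p\mapsto-p$.

Thus, for each integer $\ell\neq0$, $\Phi_\ell$ is a rational self-map of the complexified phase space that covers $D\mapsto[\ell]D$. It preserves all the $H_j$ and has topological degree $\ell^{2n}$.

As an example, take $\ell=3$ for the system of \cite{ts}. Here $U=x^2-2q_2x-q_1^2$ and $V=(p_2x+q_1p_1)/2$. Write $Y_3=t_5x^5+\dots+t_0$ and put
\[
t=t_4+6q_2t_5,\qquad \Delta=t_3t_5-t\,t_4-(12q_2^2-3q_1^2)t_5^2 .
\]
The solution of (\ref{lin}) is $S=(t_5x-t)/\Delta$ and $R=SY_3-t_5^2U^3/\Delta$. If $R_3$ is the coefficient of $x^3$ in $R$, then
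\[
\tilde q_1=\frac{t_5^2q_1^6-t\,t_0}{\Delta\,q_1^3},\qquad
\tilde q_2=-3q_2-R_3+\frac{\kappa t_5^2}{2\Delta^2}.
\]

Doubling also describes the generic level set of the integrals; for the Neumann system this description is classical \cite{mum}. At $\ell=2$ the right-hand sides of (\ref{main}) depend only on $U$ and $V$. So, over $K$, the map $[2]:J\to J$ factors rationally through the level set. The map $[2]$ is geometrically a Galois covering with group $J[2]$. It follows that $\mathbb C(M)$ is the function field of an abelian variety $A$ over $K$, a quotient of $J$ by a subgroup of $J[2]$. The map (\ref{uv}) becomes an isogeny
\[
\pi:A\to J,\qquad \deg\pi=2^m<2^{2n}.
\]
In particular, $K$ is algebraically closed in $\mathbb C(M)$.

The next definition covers the three H\'enon-Heiles transformations of \cite{ts}.

\begin{defi}
Let $k\geq0$ and $P'_j=(\lambda_j,\mu_j)$, $j=1,\dots,k$, where the $\lambda_j$ are free parameters and $\mu_j^2=f(\lambda_j)$. A $k$-point transformation is a map $(q,p)\mapsto(\tilde q,\tilde p)$, in general multivalued, with the following properties. It preserves $H_1,\dots,H_n$. Its Jacobian determinant is not identically zero. The coefficients of $\tilde U,\tilde V$ are complex rational functions of $q,p,\lambda_j,\mu_j$.
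\end{defi}

\begin{prop}\label{p-kpoint}
The $k$-point transformations are exactly the maps
\begin{equation}\label{all}
\tilde D=[\ell]D+\sum_{j=1}^k r_j(P'_j-P_\infty)+T_I,\qquad \ell,r_j\in\mathbb Z,\quad\ell\neq0 .
\end{equation}
Each of them is canonical of valence $\ell$.
\end{prop}

\begin{proof}
A $k$-point transformation gives a rational map $A\times X^k\to J$ over $K$. By (A), it is the sum of a point of $J(K)$, a homomorphism $A\to J$, and endomorphisms of $J$ applied to the divisors $P'_j-P_\infty$.

By Propositions \ref{p-mw} and \ref{p-isog}, the point is some $T_I$ and the endomorphisms are integers. The homomorphism is $(\ell/r)\pi$ with coprime integers $\ell$ and $r\geq1$. Then $\pi$ annihilates $A[r]$, so $r^{2n}\leq2^m$ and $r=1$. Finally $\ell\neq0$, since otherwise $\tilde D$ would depend on $(q,p)$ only through the integrals.

Conversely, (\ref{all}) is rational in the required sense and preserves the curve. By Abel's theorem, $\tilde z=\ell z+\sum r_jz(P'_j)$ up to half a period vector. By Proposition \ref{p-angle}, the half period contributes nothing to (\ref{omega}). Neither do the points $P'_j$, because $\vartheta$ vanishes when the abscissa is constant. So $\omega$ is multiplied by $\ell$.
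\end{proof}

\begin{prop}\label{p-complex}
Every dominant complex rational self-map of $M$ that preserves $H_1,\dots,H_n$ is some $\Phi_\ell$, $\ell\in\mathbb Z\setminus\{0\}$, followed by a reflection.
\end{prop}

\begin{proof}
By Proposition \ref{p-kpoint} with $k=0$, we have $\tilde D=D_1+T_I$, where $D_1=[\ell]D$. It remains to show that $I$ is empty. Let $(U_1,V_1)$ be the coordinates of $D_1$. There is a function $R-yS$, with coefficients in $\mathbb C(M)$, whose zeros are the finite points of $D_1$, $T_I$ and $\iota\tilde D$. With the same normalization as before,
\[
R^2-aGS^2=\gamma\,U_1\tilde U\prod_{j\in I}(x-e_j),\qquad \gamma\in\{1,-\kappa\}.
\]
If $i\in I$, then $R(e_i)=0$. Differentiating at $x=e_i$ gives
\[
G(e_i)\,S(e_i)^2=\mathrm{const}\cdot U_1(e_i)\,\tilde U(e_i)\neq0 .
\]
Now $U_1(e_i)$ is a square in $\mathbb C(M)$ by (\ref{main}), and so is $\tilde U(e_i)=c_i\tilde q_i^2$. Hence $G(e_i)$ is a square in $\mathbb C(M)$, and therefore in $K$. This is impossible, since $G(e_i)$ has degree one in $\alpha_n$.
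\end{proof}

For real canonical transformations it is enough to assume that the energy is preserved.

\begin{prop}\label{p-main}
Let $n\geq2$, and let $H_1$ be the Hamiltonian of one of the systems (\ref{uv}). The real rational canonical transformations of $M$ that preserve $H_1$ are exactly the maps $\Phi_\ell$ with odd $\ell$, followed by reflections. Thus there are $2^m$ transformations of each odd integer valence and none of any other valence. The birational ones are generated by the reflections and $p\mapsto-p$.
\end{prop}

\begin{proof}
Let $\Phi$ be such a transformation, of valence $c$, and put $\tilde H_j=H_j\circ\Phi$. We first show that $\tilde H_j=H_j$ for all $j$.

\emph{Step 1: $\Phi$ maps level sets to level sets.} Each $\tilde H_j$ commutes with $\tilde H_1=H_1$. By (\ref{omega}), it is a rational function on $A$ annihilated by $\partial/\partial z_1$. The translations that preserve it form a closed $K$-subgroup of positive dimension. Since $A$ is simple over $K$, this subgroup is all of $A$. Hence $\tilde H_j\in K$, and by reality $\tilde H_j\in\mathbb R(\alpha)$. The $\tilde H_j$ are independent because $\Phi$ is dominant.

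\emph{Step 2: the old and new curves are isomorphic.} Let $\tilde G$, $\tilde X$, $\tilde J$, $\tilde A$ be obtained from $G$, $X$, $J$, $A$ by the substitution $\alpha\mapsto\tilde H(\alpha)$. By (A), $\Phi$ induces an isogeny $A\to\tilde A$ followed by a translation. From (\ref{omega}) and $\Phi^*\omega=c\omega$, its differential is
\[
C=\frac{\partial\tilde z}{\partial z}=c\left(\Bigl(\frac{\partial\tilde H}{\partial\alpha}\Bigr)^{\!\top}\right)^{-1}.
\]
The entries of $C$ lie in $\mathbb R(\alpha)$. Since $\tilde H_1=\alpha_1$, we have $C_{j1}=0$ for $j\geq2$.

Composing with $J\to A$ and $\tilde A\to\tilde J$, we obtain an isogeny $J\to\tilde J$ with differential $2C$. By Proposition \ref{p-isog} there is a $K$-isomorphism $\tau:X\to\tilde X$ with
\begin{equation}\label{tau}
\tau^*\tilde\eta_j=r\sum_iC_{ji}\,\eta_i,\qquad r\in\mathbb Q\setminus\{0\}.
\end{equation}

\emph{Step 3: the two curves coincide.} The only common zero of $\eta_2,\dots,\eta_n$ is $P_\infty$, and the same holds on $\tilde X$. By (\ref{tau}), $\tau$ therefore sends $P_\infty$ to $P_\infty$. So
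\[
\tau(x,y)=(\rho x+\beta,\nu y),\qquad (a\tilde G)(\rho x+\beta)=\nu^2(aG)(x),\qquad \nu^2=\rho^{2n+1}.
\]
Equation (\ref{tau}) for $j=n$ and $j=n-1$ shows that $\rho,\beta,\nu\in\mathbb R(\alpha)$. In particular, $\rho=(\nu/\rho^n)^2$ is a square in $\mathbb R(\alpha)$.

The $e_i$ are the only roots of $aG$ in $K$, so the map $x\mapsto\rho x+\beta$ permutes them. If $m\geq2$, this forces $\rho=\pm1$. As $\rho$ is a square, $\rho=1$, and then $\beta=0$.

If $m=1$, then $n=2$, the point $e_1$ is fixed, and $\tilde G(\rho x+\beta)=\rho^4G(x)$. Differentiating at $e_1$ and using $\tilde H_1=\alpha_1$, we get
\[
\rho\bigl(F'(e_1)+\alpha_1\bigr)=\rho^4\bigl(F'(e_1)+\alpha_1\bigr).
\]
So $\rho^3=1$, and again $\rho=1$, $\beta=0$. In both cases $\tilde G=G$, that is, $\tilde H_j=H_j$.

\emph{Step 4: parity.} By Proposition \ref{p-complex}, $\Phi$ is some $\Phi_\ell$ followed by a reflection, and $c=\ell$ by Proposition \ref{p-kpoint}. It remains to decide when $\Phi_\ell$ is real, and we may assume $\ell>0$. The polynomials $R,S,\tilde U,\tilde V$ are real. So (\ref{main}) is real if and only if $\gamma c_i^{\ell+1}>0$ for all $i$.

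For odd $\ell$ we have $\gamma=1$, and the condition holds. For even $\ell$ it requires $\gamma c_i>0$ for all $i$. This fails for $m\geq2$, because the $c_i$ alternate in sign. It also fails for $m=1$, where $n=2$, $\gamma=1$ and $c_1=-1$.

The last claim of the proposition follows from $\deg\Phi_\ell=\ell^{2n}$.
\end{proof}

The parity condition explains why the doubling formula in \cite{ts} expresses $\tilde q_1^2$ as minus a square. For that system, tripling is a real rational auto B\"acklund transformation of the smallest possible degree greater than one.

Reality cannot be dropped from Step 3. For the same system and a primitive cube root of unity $\zeta$, the scaling $(q,p)\mapsto(\zeta q,p)$ preserves $H_1$, multiplies $H_2$ by $\zeta$ and has valence $\zeta$. Rationality cannot be dropped either, since the flow of any function of the integrals is canonical and preserves them.

\begin{thebibliography}{99}

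\bibitem{acampo} N. A'Campo, Tresses, monodromie et le groupe symplectique, Comment. Math. Helv. 54 (1979), 318--327.

\bibitem{cantor} D.G. Cantor, On the analogue of the division polynomials for hyperelliptic curves, J. Reine Angew. Math. 447 (1994), 91--145.

\bibitem{ckv} S. Casalaina-Martin, J.L. Kass, F. Viviani, The singularities and birational geometry of the universal compactified Jacobian, arXiv:1408.3494.

\bibitem{gong} T. Gong, On potential density of rational points on hyperk\"ahler varieties, arXiv:2611.00311.

\bibitem{hkr} A.N.W. Hone, V.B. Kuznetsov, O. Ragnisco, B\"acklund transformations for many-body systems related to KdV, J. Phys. A 32 (1999), L299--L306.

\bibitem{kpr} V.B. Kuznetsov, M. Petrera, O. Ragnisco, Separation of variables and B\"acklund transformations for the symmetric Lagrange top, J. Phys. A 37 (2004), 8495--8512.

\bibitem{kv} V.B. Kuznetsov, P. Vanhaecke, B\"acklund transformations for finite-dimensional integrable systems: a geometric approach, J. Geom. Phys. 44 (2002), 1--40.

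\bibitem{milne} J.S. Milne, Abelian varieties; Jacobian varieties, in: Arithmetic Geometry (G. Cornell, J.H. Silverman, eds.), Springer, 1986.

\bibitem{mum} D. Mumford, Tata Lectures on Theta II, Birkh\"auser, 1984.

\bibitem{sch} E.F. Schaefer, 2-descent on the Jacobians of hyperelliptic curves, J. Number Theory 51 (1995), 219--232.

\bibitem{serre} J.-P. Serre, Appendix to: K. Lauter, Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields, J. Algebraic Geom. 10 (2001), 19--36.

\bibitem{ts} A.V. Tsiganov, B\"acklund transformations and divisor doubling, J. Geom. Phys. 126 (2018); arXiv:1702.03642.

\bibitem{ts-e} A.V. Tsiganov, On discretization of the Euler top, arXiv:1803.06511.

\bibitem{ts-d} A.V. Tsiganov, On exact discretization of the cubic-quintic Duffing oscillator, arXiv:1805.05693.

\bibitem{ts-s} A.V. Tsiganov, Discretization and superintegrability all rolled into one, arXiv:1902.03884.

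\bibitem{woolf} M. Woolf, Mordell-Weil groups of linear systems and the Hitchin fibration, arXiv:1706.09515.

\end{thebibliography}

\end{document}
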